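\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{indentfirst}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\ldr}{\mathsf{ldr}}
\newcommand{\lir}{\mathsf{lir}}
\newcommand{\lmax}{\mathsf{lmax}}
\newcommand{\lmin}{\mathsf{lmin}}
\newcommand{\rmax}{\mathsf{rmax}}
\newcommand{\slmax}{\mathsf{slmax}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\leaves}{\mathsf{leaves}}
\newcommand{\sub}{\mathsf{sub}}
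\newcommand{\lsub}{\mathsf{lsub}}
\newcommand{\rpath}{\mathsf{rpath}}
\newcommand{\lpath}{\mathsf{lpath}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\COMP}{\mathsf{COMP}}
\newcommand{\POP}{\mathsf{POP}}
\newcommand{\LDR}{\mathsf{LDR}}
\newcommand{\ASC}{\mathsf{ASC}}
\newcommand{\SUB}{\mathsf{SUB}}
\newcommand{\LEAF}{\mathsf{LEAF}}
\newcommand{\LSUB}{\mathsf{LSUB}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\rt}{\mathbf{t}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bfseries On a set-valued equidistribution concerning\\[3pt]
two-stack sortable permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip0.1in
\noindent\textbf{Abstract.}
Wen and Yan recently proved the conjecture of Claesson, Kitaev, and Steingr\'imsson that $(\comp,\asc,\ldr,\rmax)$ has the same distribution on two-stack sortable permutations as on permutations avoiding $3\text{-}1\text{-}4\text{-}2$ and $2\text{-}41\text{-}3$. We construct a bijection between these classes that preserves three set-valued statistics. These sets determine the quadruple, the lengths of all components, and the lengths of all runs of pops made by the stack. The bijection also moves every ascent weakly to the left. We deduce that the refinement is optimal among statistics monotone in the positions of the ascents: such a statistic is equidistributed if and only if it is a function of the three sets. We also transfer the sets to $\beta(1,0)$-trees, and show that two-stack sortable permutations with prescribed runs of pops are counted by the intervals of a $\nu$-Tamari lattice.

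\vskip0.1in
\noindent\textbf{Keywords:} two-stack sortable permutation, set-valued statistic, $\beta(1,0)$-tree, Tamari interval.

\section{Introduction}

Let $\S_n$ be the set of permutations of $[n]=\{1,\ldots,n\}$. The stack-sorting map $S$, which goes back to Knuth~\cite{Knuth} and West~\cite{West}, reads $\pi=\pi_1\cdots\pi_n$ from left to right. Before a letter is pushed onto the stack, all smaller letters in the stack are popped to the output. At the end the stack is emptied, and the output is $S(\pi)$. The members of
\[
\TT_n=\{\pi\in\S_n\mid S(S(\pi))=12\cdots n\}
\]
are called \emph{two-stack sortable}. Zeilberger~\cite{Zeilberger} established West's formula $|\TT_n|=2(3n)!/((n+1)!(2n+1)!)$. Proofs through nonseparable planar maps were given in~\cite{DGG,DGW,GW}.

Two related families were studied by Claesson, Kitaev, and Steingr\'imsson~\cite{CKS}. A permutation $\pi$ contains $3\text{-}1\text{-}4\text{-}2$ if $\pi_j<\pi_l<\pi_i<\pi_k$ for some $i<j<k<l$. It contains $2\text{-}41\text{-}3$ if $\pi_{j+1}<\pi_i<\pi_k<\pi_j$ for some $i<j<j+1<k$. An \emph{avoider} contains neither pattern, and $\A_n$ is the set of avoiders in $\S_n$. A \emph{$\beta(1,0)$-tree}~\cite{JS} is a rooted plane tree with positive integer labels, in which the leaves are labeled $1$ and the label of an internal node is at most the sum of the labels of its children, with equality at the root. We write $\B_n$ for the set of these trees with $n$ edges, and $\circ$ for the tree with no edge.

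A \emph{cut} of $\pi\in\S_n$ is an index $m\in[n-1]$ with $\{\pi_1,\ldots,\pi_m\}=[m]$. The cuts divide $\pi$ into $\comp(\pi)$ \emph{components}. Put $\ASC(\pi)=\{i\mid\pi_i<\pi_{i+1}\}$ and $\asc(\pi)=|\ASC(\pi)|$. A \emph{decreasing run} is a maximal decreasing factor, and $\ldr(\pi)$ is the length of the first one. Similarly, $\lir(\pi)$ is the length of the first increasing run. The statistics $\lmax$, $\lmin$ and $\rmax$ count left-to-right maxima, left-to-right minima and right-to-left maxima. For a tree, $\sub$ counts the children of the root and $\leaves$ counts the leaves. The statistics $\lpath$ and $\rpath$ count the edges on the paths from the root to the leftmost and rightmost leaves, and $\lsub$ counts the non-root nodes labeled $1$ on the former path.

The bijection of~\cite[Theorem~9]{CKS} translates seven statistics on $\B_n$ into $(\comp,1+\asc,\lmax,\lmin,\rmax,\ldr,\lir)$ on $\A_n$. The same paper conjectured that four of these have the same joint distribution on $\TT_n$. This was settled by Wen and Yan.

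\begin{theorem}[{\cite{WY}}]\label{thm:WY}
For $n\geq1$, some bijection from $\TT_n$ to $\B_n$ sends $(\comp,1+\asc,\ldr,\rmax)$ to $(\sub,\leaves,\lsub,\rpath)$. Consequently, $(\comp,\asc,\ldr,\rmax)$ is equidistributed on $\TT_n$ and $\A_n$.
\end{theorem}

In this paper, we replace the four numbers by three sets. The \emph{exit number} of a letter of $\pi$ is its position in $S(\pi)$. Let
\begin{itemize}
\item $\COMP(\pi)$ be the set of exit numbers of the largest letters of the components;
\item $\POP(\pi)$ be the set of exit numbers of the last letters of the decreasing runs;
\item $\LDR(\pi)$ be the set of exit numbers of all letters that lie in the first decreasing run of their component.
\end{itemize}
The set $\POP(\pi)$ marks the places in $S(\pi)$ at which a run of consecutive pops begins. We call $\sig(\pi)=(\COMP,\POP,\LDR)\pi$ the \emph{signature} of $\pi$. It determines the quadruple, since
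\begin{equation}\label{eq:recover}
\begin{aligned}
\comp&=|\COMP|,&\qquad \ldr&=|\LDR\cap[\min\COMP]|,\\
1+\asc&=|\POP|,& \rmax&=n+1-\max\POP.
\end{aligned}
\end{equation}
For example, if $\pi=719845236$, then $S(\pi)=174235689$ and
\[
\sig(\pi)=(\{9\},\{1,3,4,5,7\},\{1,2\}).
\]

For $\sigma,\pi\in\S_n$, write $\sigma\preceq\pi$ if $\sig(\sigma)=\sig(\pi)$ and, for every $j$, the $j$-th smallest element of $\ASC(\sigma)$ is at most the $j$-th smallest element of $\ASC(\pi)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For $n\geq1$, there is an explicit bijection $\Phi:\TT_n\longrightarrow\A_n$ such that every $\pi\in\TT_n$ satisfies
\[
(\COMP,\POP,\LDR)\Phi(\pi)=(\COMP,\POP,\LDR)\pi
\quad\text{and}\quad \Phi(\pi)\preceq\pi.
\]
\end{theorem}

One would like to preserve $\ASC$ as well, and with it the entire sequence of pushes and pops. This is impossible for every $n\geq4$. In fact, no further monotone information about the ascents can be preserved. Call $f:\TT_n\cup\A_n\to\mathbb{R}$ \emph{increasing} if $\sigma\preceq\pi$ implies $f(\sigma)\leq f(\pi)$, and \emph{monotone} if $f$ or $-f$ is increasing. Examples are $\lmax$, $\lir$, and the major index $\maj$, which is the sum of the positions of the descents.

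\begin{theorem}\label{thm:optimal}
For a monotone statistic $f$, the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ has the same mean on $\TT_n$ and $\A_n$;
\item[(ii)] $f(\pi)$ depends only on $\sig(\pi)$;
\item[(iii)] $(\COMP,\POP,\LDR,f)$ is equidistributed on $\TT_n$ and $\A_n$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:optimal} we also show that monotonicity cannot be omitted, and that none of the remaining statistics $\lmax$, $\lmin$, $\lir$ of~\cite{CKS} is equidistributed for any $n\geq4$.

The signature has a simple meaning on trees. Number the non-root nodes of $B\in\B_n$ by $1,\ldots,n$ in left-to-right postorder. Let $\SUB(B)$ be the set of children of the root and $\LEAF(B)$ the set of leaves. Let $\LSUB(B)$ be the set of nodes labeled $1$ on the paths joining each child of the root to the leftmost leaf of its subtree. These sets determine $(\sub,\leaves,\lsub,\rpath)$ exactly as in~\eqref{eq:recover}, so the next theorem refines the first assertion of Theorem~\ref{thm:WY}.

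\begin{theorem}\label{thm:trees}
For $n\geq1$, there is an explicit bijection $\Psi:\TT_n\longrightarrow\B_n$ such that every $\pi\in\TT_n$ satisfies
\[
(\COMP,\POP,\LDR)\pi=(\SUB,\LEAF,\LSUB)\Psi(\pi).
\]
\end{theorem}

Finally, we determine the distribution of $\POP$. For a word $\nu$ in the letters $N$ and $E$, let $\Tam(\nu)$ be the $\nu$-Tamari lattice of Pr\'eville-Ratelle and Viennot~\cite{PRV}.

\begin{theorem}\label{thm:tamari}
Let $1\in P\subseteq[n]$. Define $\nu=\nu_1\cdots\nu_{n-1}$ by $\nu_i=N$ if $n+1-i\in P$, and $\nu_i=E$ otherwise. The number of $\pi\in\TT_n$ with $\POP(\pi)=P$ is the number of intervals of $\Tam(\nu)$. In particular, for $m,k\geq1$, there are
\[
\frac{m+1}{k(mk+1)}\binom{(m+1)^2k+m}{k-1}
\]
two-stack sortable permutations whose first pass through the stack has $k$ runs of $m+1$ pops followed by a final single pop.
\end{theorem}

The total over all $\nu$ of a given length is due to Fang and Pr\'eville-Ratelle~\cite{FPR}. For a fixed $\nu$, the closest earlier result known to us is that of Fusy and Humbert~\cite{FH}, who read $\nu$ from the indegrees of an oriented quadrangulation.

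\section{The construction of the bijection $\Phi$}

The bijection $\Phi$ is composed of three maps. The map $\tau$ encodes a two-stack sortable permutation by a lattice path with brackets. Like the construction in~\cite{WY}, it starts from a decomposition due to Fang~\cite{Fang}. The map $\kappa$ encodes an avoider by a lattice path with labels. The map $\rho$, which is the main step, converts brackets into labels. We then set $\Phi=\kappa^{-1}\circ\rho\circ\tau$. Each map is inverted directly, so the equality $|\TT_n|=|\A_n|$ is not assumed.

Throughout, $\epsilon$ is the empty word, and $\beta^{+k}$ is obtained by adding $k$ to each letter of $\beta$. On the empty permutation, numerical statistics are $0$ and set-valued statistics are empty.

\subsection{Stack words and nested meanders}

We use words in the \emph{steps} $U,D_1,D_2,\ldots$. Such a word is a path starting at height $0$, in which $U$ changes the height by $1$ and $D_c$ changes it by $1-c$. All steps $D_c$, including $D_1$, are called \emph{falls}. The \emph{level} of a step is the height at its end. A \emph{meander} is a word with no negative level. When a factor of a word is called a meander, its heights are measured from its own starting point.

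The \emph{stack word} $\omega(\pi)$ of $\pi\in\S_n$ has length $n-1$. Its $i$-th step is $U$ if $\pi_i>\pi_{i+1}$, and is $D_c$ if $c\geq1$ letters are popped between the pushes of $\pi_i$ and $\pi_{i+1}$. The level of this step is the number of letters beneath $\pi_{i+1}$ in the stack. Thus $\omega(\pi)$ is a meander ending at height $\rmax(\pi)-1$.

Suppose that the falls of $\omega(\pi)$ are $D_{c_1},\ldots,D_{c_{k-1}}$, and that the $j$-th has position $p_j$ and level $y_j$. Then
\begin{equation}\label{eq:falls}
\begin{gathered}
\POP(\pi)=\{1+c_1+\cdots+c_j\mid 0\leq j<k\},\\
\ASC(\pi)=\{p_1,\ldots,p_{k-1}\},\qquad p_j=c_1+\cdots+c_j+y_j.
\end{gathered}
\end{equation}
The components pass through the stack one after another, and the largest letter of each leaves last. Hence $\COMP(\pi)$ consists of $n$ and the cuts of $\pi$.

We now define nested words recursively. A \emph{nested word} is a finite, possibly empty, sequence of \emph{blocks}. A block is either a single step or an expression $D_c\br{Y}$, where $Y$ is a nested meander. A nested word $X$ has two \emph{readings} $\rt(X)$ and $\ra(X)$, obtained block by block. A single step is read as itself, and
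\begin{equation}\label{eq:readings}
\rt(D_c\br{Y})=D_c\,U\,\rt(Y),\qquad
\ra(D_c\br{Y})=D_c\,\ra(Y)\,U.
\end{equation}
We call $X$ a \emph{nested meander} if $\rt(X)$ is a meander. The length of $X$ is the length of $\rt(X)$, and $\N_n$ is the set of nested meanders of length $n-1$. By the blocks of $X$ we always mean the outermost ones.

For example, the nested meander
\begin{equation}\label{eq:example}
X=U\ D_2\br{U\,D_1\br{D_1}}\ D_2\in\N_9
\end{equation}
has three blocks. Its readings are drawn in Fig.~\ref{fig:readings}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.62,line width=0.6pt]
\draw[gray!40] (0,0) grid (8,3);
\draw[very thick] (0,0)--(1,1)--(2,0)--(3,1)--(4,2)--(5,2)--(6,3)--(7,3)--(8,2);
\node at (4,-0.8) {$\rt(X)=UD_2UUD_1UD_1D_2$};
\begin{scope}[xshift=11cm]
\draw[gray!40] (0,0) grid (8,3);
\draw[very thick] (0,0)--(1,1)--(2,0)--(3,1)--(4,1)--(5,1)--(6,2)--(7,3)--(8,2);
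\node at (4,-0.8) {$\ra(X)=UD_2UD_1D_1UUD_2$};
\end{scope}
\end{tikzpicture}
\caption{The two readings of the nested meander~\eqref{eq:example}.}
\label{fig:readings}
\end{figure}

\begin{lemma}\label{lem:readings}
Let $X$ be a nested word.
\begin{enumerate}
\item[(a)] The two readings have the same length and the same sequence of falls. A fall enclosed in $r$ pairs of brackets occurs $r$ positions earlier in $\ra(X)$ than in $\rt(X)$.
\item[(b)] Each block of $X$ has the same positions, initial height and first step in both readings. In neither reading does it contain a step of lower level than its first step.
\item[(c)] The word $\ra(X)$ is a meander if and only if $\rt(X)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length. Part (a) follows from~\eqref{eq:readings}. The two readings of a block consist of the same steps, which gives the first assertion of (b). For a block $D_c\br{Y}$, both $\rt(Y)$ and $\ra(Y)$ are meanders by the induction hypothesis, which gives the second. Part (c) follows from (b).
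\end{proof}

A \emph{cut} of a nested meander is the position of a block that consists of a single fall of level $0$. By Lemma~\ref{lem:readings}(b), this does not depend on the reading.

\begin{lemma}\label{lem:signature}
Let $\pi,\sigma\in\S_n$ and $X\in\N_n$ all have the same cuts. If $\omega(\pi)=\rt(X)$ and $\omega(\sigma)=\ra(X)$, then $\sig(\sigma)=\sig(\pi)$ and $\sigma\preceq\pi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:falls} and Lemma~\ref{lem:readings}(a), only $\LDR(\sigma)=\LDR(\pi)$ needs proof. Consider a component beginning at position $p$. Either $p=1$ or $p-1$ is a cut, so the first $p-1$ steps form complete blocks. A block beginning with $U$ is just $U$. Hence the maximal string of steps $U$ starting at position $p$ has the same length $\ell\geq0$ in both readings, and consists of complete blocks. In both permutations, the first decreasing run of the component therefore occupies positions $p,\ldots,p+\ell$.

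For $0\leq h\leq\ell$, the letter in position $p+h$ has $h$ letters beneath it in the stack. Let $q$ be the least position, at least $p+\ell$, of a step of level at most $h$, with $q=n$ if there is none. The letter is popped after $q$ pushes and leaves $h$ letters behind, so its exit number is $q-h$. By Lemma~\ref{lem:readings}(b), $q$ is either $n$ or the position of the first step of a block, and it is the same in both readings.
\end{proof}

\subsection{The bijection $\tau$}

We first recall Fang's decomposition. Put $\slmax(\pi)=\lmax(S(\pi))$. For $\alpha\in\TT_k$ and $\beta\in\TT_l$ with $k,l\geq0$, let
\[
C(\alpha,\beta,0)=\alpha\,(k+l+1)\,\beta^{+k}.
\]
If $k\geq1$ and $1\leq i\leq\slmax(\beta)$, let $a$ be the $i$-th left-to-right maximum of $S(\beta)$, and let
\[
C(\alpha,\beta,i)=\alpha'\,(k+l+1)\,\beta'.
\]
Here $\alpha'$ is $\alpha$ with $k$ replaced by $k+a$, and $\beta'$ is obtained from $\beta$ by adding $k-1$ to the letters at most $a$ and $k$ to the others.

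\begin{proposition}[{\cite[Propositions~3.2--3.6]{Fang}}]\label{prop:fang}
The map $C$ is a bijection from the above triples $(\alpha,\beta,i)$ to the nonempty two-stack sortable permutations. Moreover,
\begin{equation}\label{eq:slmax}
\slmax(C(\alpha,\beta,i))=\slmax(\alpha)+\slmax(\beta)-i+1.
\end{equation}
\end{proposition}

For $\pi=C(\alpha,\beta,i)$, put $c=\rmax(\alpha)$ and define $\tau(\pi)$ as follows.

\medskip\noindent\textbf{Case 1:} $\alpha=\epsilon$.\\
Set $\tau(\pi)=\epsilon$ if $\beta=\epsilon$, and $\tau(\pi)=U\,\tau(\beta)$ otherwise.

\medskip\noindent\textbf{Case 2:} $\alpha\neq\epsilon$ and $i=0$.\\
Set $\tau(\pi)=\tau(\alpha)\,D_c\,\tau(C(\epsilon,\beta,0))$.

\medskip\noindent\textbf{Case 3:} $i\geq1$.\\
Let $Y_1,\ldots,Y_s$ be the blocks of $\tau(\beta)$, and set
\[
\tau(\pi)=\tau(\alpha)\ D_c\br{Y_1\cdots Y_{i-1}}\ Y_i\cdots Y_s.
\]

For example, $3412=C(1,12,2)$ gives $\tau(3412)=D_1\br{D_1}$, and hence $\tau(634125)=U\,D_1\br{D_1}\,D_2$. The image of $719845236=C(21,634125,3)$ is therefore~\eqref{eq:example}.

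\begin{lemma}\label{lem:tau}
For $n\geq1$ and $\pi\in\TT_n$, $\tau(\pi)$ is a well-defined element of $\N_n$ with $\slmax(\pi)-1$ blocks. It has the same cuts as $\pi$, and $\rt(\tau(\pi))=\omega(\pi)$.
\end{lemma}

\begin{proof}
We use induction on $n$. In Case~3 we have $i-1\leq\slmax(\beta)-1=s$, and the prefix $Y_1\cdots Y_{i-1}$ of $\tau(\beta)$ is a nested meander. Thus $\tau(\pi)$ is a nested word. Its number of blocks follows from~\eqref{eq:slmax}.

When $n$ is read, the $c$ letters in the stack are popped, and $n$ then stays at the bottom. Hence
\[
\omega(\pi)=\bigl(\omega(\alpha)D_c\bigr)\bigl(U\omega(\beta)\bigr),
\]
where the first factor is absent if $\alpha=\epsilon$ and the second is absent if $\beta=\epsilon$. In each case this word is $\rt(\tau(\pi))$.

Let $k=|\alpha|$. No $m>k$ is a cut of $\pi$, since $\pi_{k+1}=n$. No such $m$ is a cut of $\tau(\pi)$, since all steps after the $k$-th have positive level in $\omega(\pi)$. The cuts smaller than $k$ of $\pi$ and $\tau(\pi)$ are those of $\alpha$ and $\tau(\alpha)$, respectively. Finally, $k$ is a cut of either object exactly in Case~2.
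\end{proof}

\begin{proposition}\label{prop:tau}
For $n\geq1$, the map $\tau:\TT_n\longrightarrow\N_n$ is a bijection.
\end{proposition}

\begin{proof}
We show by induction that every $X\in\N_n$ arises from exactly one triple $(\alpha,\beta,i)$.

Suppose first that $\rt(X)$ has no fall of level $0$. Only Case~1 can produce $X$. All levels are positive, so either $X=\epsilon$, or $X=UY$ for a nested meander $Y$. This determines $\beta$.

Otherwise, consider the last fall of level $0$ in $\rt(X)$. In Cases~2 and~3, this fall is the displayed $D_c$. In the reading $\rt$, the later steps of a block are strictly higher than its first step, so our fall begins a block $Z$. Write $X=X_1ZX_2$. We have $X_1=\tau(\alpha)$ for a unique nonempty $\alpha$. As $X_1$ ends at height $\rmax(\alpha)-1$, the fall is $D_c$ with $c=\rmax(\alpha)$.

If $Z=D_c$, then $X_2$ is a nested meander whose reading $\rt$ has no fall of level $0$. We are in Case~2, and $\beta$ is determined as above. If $Z=D_c\br{Y}$, then $U\rt(Y)\rt(X_2)$ has only positive levels, so $YX_2$ is a nested meander. It equals $\tau(\beta)$ for a unique nonempty $\beta$. We are in Case~3, and $i-1$ must be the number of blocks of $Y$. Lemma~\ref{lem:tau} gives $i\leq\slmax(\beta)$, as required.
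\end{proof}

\subsection{A decomposition of avoiders}

We decompose an avoider at its first letter. Let $\beta$ and $\gamma$ be possibly empty avoiders, and put $b=|\beta|+1$. If $\gamma\neq\epsilon$, choose $0\leq e<\lmin(\gamma)$ and let $u$ be the $(e+1)$-th smallest left-to-right minimum of $\gamma$. If $\gamma=\epsilon$, take $e=0$ and $u=1$. Define
\[
K(\beta,\gamma,e)=(u+b-1)\ \beta^{+(u-1)}\ \gamma',
\]
where $\gamma'$ is obtained from $\gamma$ by adding $b$ to each letter at least $u$. For example, $K(1,7456213,3)=879456213$.

\begin{proposition}\label{prop:K}
The map $K$ is a bijection from the above triples $(\beta,\gamma,e)$ to the nonempty avoiders. If $\sigma=K(\beta,\gamma,e)$, then
\begin{align}
\lmin(\sigma)&=1+\lmin(\beta)+e,\label{eq:lmin}\\
\COMP(\sigma)&=
\begin{cases}
\{b\}\cup(b+\COMP(\gamma)),&e=0,\\
b+\COMP(\gamma),&e\geq1.
\end{cases}\label{eq:comp}
\end{align}
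\end{proposition}

\begin{proof}
Write a nonempty permutation as $\sigma=xLR$, where $x$ is the first letter, all letters of $L$ are smaller than $x$, and $R$ is empty or begins with a letter $y>x$. To prove the first assertion, we must show that $\sigma$ is an avoider if and only if
\begin{enumerate}
\item[(1)] $L$ and $R$ avoid both patterns;
\item[(2)] the letters of $xL$ form an interval of integers;
\item[(3)] $R$ is empty, or $x+1$ is a left-to-right minimum of $R$.
\end{enumerate}

Let $\sigma$ be an avoider. Condition (1) is clear, and we may assume $R\neq\epsilon$. If (2) fails, there are $z\in L$ and $w\in R$ with $z<w<x$, and $xzyw$ is an occurrence of $3\text{-}1\text{-}4\text{-}2$. If (3) fails, the first letter $z$ of $R$ smaller than $x$ precedes $x+1$. The letter $v$ immediately before $z$ then exceeds $x+1$, and $xvz(x+1)$ is an occurrence of $2\text{-}41\text{-}3$.

Conversely, assume (1)--(3) and consider an occurrence of either pattern. It does not lie in $R$. Nor does it lie in $xL$, since $L$ avoids both patterns and neither pattern begins with its largest letter. None of $31$, $314$, $24$, $241$ consists of consecutive integers, so by (2) exactly one letter of the occurrence lies in $xL$. We may take this letter to be $x$. By (3), $x+1$ precedes all letters of $R$ smaller than $x$. In an occurrence $xzvw$ of $3\text{-}1\text{-}4\text{-}2$, we can therefore replace $x$ by $x+1$. In an occurrence $xvzw$ of $2\text{-}41\text{-}3$, the letter $x+1$ precedes $z$, so $x+1<w<v$. Then $x+1$ also precedes $v$, and the same replacement works. Both cases contradict (1).

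The left-to-right minima of $\sigma$ are $x$, those of $L$, and the $e$ left-to-right minima of $R$ smaller than $x$. This gives~\eqref{eq:lmin}. No $m<b$ lies in $\COMP(\sigma)$, and $b$ does exactly when $e=0$. For $m>b$, the first $m$ letters include $y$, which exceeds all letters of $xL$. Hence they are smaller than all later letters exactly when $m-b\in\COMP(\gamma)$. This gives~\eqref{eq:comp}.
\end{proof}

\subsection{The bijection $\kappa$}

In a \emph{labeled word}, every fall carries a nonnegative integer label. We write $D_c^e$ for a fall $D_c$ labeled $e$. Let $w^\circ$ be the longest prefix of a labeled word $w$ that is a meander. A \emph{record} of $w$ is a fall of $w^\circ$ whose level is strictly lower than the levels of all earlier falls. Define
\[
\val(w)=(\text{number of initial steps $U$})+(\text{sum of the labels of the records}).
\]
For example, $\val(UD_1^1D_1^1U)=2$. Clearly,
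\begin{equation}\label{eq:val}
\val(w)=\val(w^\circ)\qquad\text{and}\qquad \val(w)\leq\val(ww').
\end{equation}

A labeled word is \emph{admissible} if $e\leq\val(v')$ whenever it is written as $vD_c^ev'$. Suffixes of admissible words are admissible. By~\eqref{eq:val}, so are concatenations of admissible words. Let $\M_n$ be the set of admissible labeled meanders of length $n-1$. A \emph{cut} of such a meander is the position of a fall with level $0$ and label $0$.

\begin{lemma}\label{lem:split}
Let $w=vgv'$ be a labeled meander. Suppose that $g$ is a fall labeled $e$ which is strictly lower than all falls of $v$, and that $v'$ is a meander. Then $\val(w)=\val(v)+e$. Moreover, $w$ is admissible if and only if $v$ and $v'$ are admissible and $e\leq\val(v')$.
\end{lemma}

\begin{proof}
The records of $w$ are $g$ and the records of $v$, which proves the formula. For a fall of $v$, the longest meander starting just after it stops before $g$. By~\eqref{eq:val}, the condition on its label is the same in $w$ as in $v$.
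\end{proof}

For $\sigma=K(\beta,\gamma,e)$, put $c=1+\rmax(\beta)$ and define
\begin{equation}\label{eq:kappa}
\kappa(\sigma)=\bigl(U\kappa(\beta)\bigr)\bigl(D_c^e\,\kappa(\gamma)\bigr),
\end{equation}
where the first factor is absent if $\beta=\epsilon$ and the second is absent if $\gamma=\epsilon$. For example,
\begin{equation}\label{eq:kappa-example}
\kappa(879456213)=UD_2^3UD_1^2D_1^2UUD_2^0.
\end{equation}

\begin{proposition}\label{prop:kappa}
For $n\geq1$, the map $\kappa:\A_n\longrightarrow\M_n$ is a bijection. The word $\kappa(\sigma)$ is a labeling of $\omega(\sigma)$, has the same cuts as $\sigma$, and satisfies $\val(\kappa(\sigma))=\lmin(\sigma)-1$.
\end{proposition}

\begin{proof}
We use induction on $n$, writing $\sigma=xLR$ as above. The letter $x$ stays at the bottom of the stack while $L$ is read, and the first letter of $R$ pops all $c$ letters in the stack. Hence $\kappa(\sigma)$ is a labeling of $\omega(\sigma)$. The displayed fall in~\eqref{eq:kappa}, if present, is the first fall of level $0$ and has position $b$. The assertion on cuts now follows from~\eqref{eq:comp}.

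The first factor of~\eqref{eq:kappa} is admissible and has value $\lmin(\beta)$. If $\gamma\neq\epsilon$, the condition $e<\lmin(\gamma)$ is equivalent to $e\leq\val(\kappa(\gamma))$. By Lemma~\ref{lem:split} and~\eqref{eq:lmin}, $\kappa(\sigma)$ is admissible and has value $\lmin(\sigma)-1$.

Conversely, split $w\in\M_n$ at its first fall of level $0$ as $w=vD_c^ev'$, or put $v=w$ if there is no such fall. The word $v$ is either empty or $U$ followed by a meander, and $c$ is determined by the final height of $v$. By Lemma~\ref{lem:split}, $v$ and $v'$ are admissible and $e\leq\val(v')$. The induction hypothesis thus gives exactly one triple $(\beta,\gamma,e)$ that produces $w$.
\end{proof}

\subsection{The bijection $\rho$}

A nonempty admissible word is \emph{prime} if none of its proper nonempty prefixes is admissible. Every admissible word is a concatenation of primes in a unique way: the first factor must be its shortest nonempty admissible prefix, and the remaining suffix is admissible. The primes of length $1$ are $U$ and the steps $D_c^0$. We now determine the others.

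A fall of a meander is \emph{open} if no later step has a lower level. For $c\geq1$ and an admissible meander $w$, let $\Lambda_c(w)$ be the word $D_c\,w\,U$ with the following labels.
\begin{enumerate}
\item The initial fall is labeled $1+\val(w)$.
\item Each open fall of $w$ is relabeled $1+\val(w')$, where $w'$ is the suffix of $w$ following it, taken with the original labels.
\item The other falls keep their labels.
\end{enumerate}
For example,
\begin{equation}\label{eq:lambda-example}
\Lambda_1(D_1^0)=D_1^1D_1^1U,\qquad
\Lambda_2(UD_1^1D_1^1U)=D_2^3UD_1^2D_1^2UU.
\end{equation}
This operation is modeled on the classical passage from a pair of noncrossing lattice paths to a parallelogram polyomino.

\begin{lemma}\label{lem:primes}
The map $(c,w)\mapsto\Lambda_c(w)$ is a bijection from the pairs formed by an integer $c\geq1$ and an admissible meander $w$ to the primes of length at least $2$.
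\end{lemma}

\begin{proof}
A prime $Q$ of length at least $2$ does not begin with $U$, so $Q=g_1v$ for a fall $g_1$. If $v$ were not a meander, the step following $g_1v^\circ$ would be lower than every step of $g_1v^\circ$. By~\eqref{eq:val}, this proper prefix would be admissible. Hence $v$ is a meander.

Now consider any labeled word $Q=g_1v$ of length at least $2$, where $g_1$ is a fall and $v$ is a meander. Write
\[
Q=g_1v_1\,g_2v_2\cdots g_rv_r,
\]
where $g_2,\ldots,g_r$ are the open falls of $v$. The last fall of a meander is open, so $v_r=U^h$ for some $h\geq0$. The suffix following each $g_j$ is a meander. For $j<r$, every fall of $v_j$ is strictly higher than $g_{j+1}$, since otherwise a lowest fall of $v_j$ would be open. Let $e_j$ be the label of $g_j$, and put $z_j=\val(v_j)$. By repeated use of Lemma~\ref{lem:split}, $Q$ is admissible if and only if all $v_j$ are admissible and
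\[
e_j\leq z_j+e_{j+1}\quad(1\leq j<r),\qquad e_r\leq h.
\]

We claim that $Q$ is prime if and only if all $v_j$ are admissible and
\begin{equation}\label{eq:prime}
z_j<e_j\leq z_j+e_{j+1}\quad(1\leq j<r),\qquad e_r=h\geq1.
\end{equation}
Let $Q$ be prime. If $e_j\leq z_j$ for some $j<r$, then $g_1v_1\cdots g_jv_j$ is admissible by Lemma~\ref{lem:split}. If $e_r<h$, then deleting the last step leaves an admissible word. Thus $e_j>z_j$ for $j<r$, and $e_r=h$. We have $h\geq1$ by the length assumption if $r=1$, and by $z_{r-1}<e_{r-1}\leq z_{r-1}+e_r$ if $r\geq2$. Conversely, assume~\eqref{eq:prime}. A proper nonempty prefix of $Q$ ends with some $g_jv'$, where $v'$ is a prefix of $v_j$, and a proper one if $j=r$. Then $\val(v')<e_j$ by~\eqref{eq:val}, so this prefix is not admissible. The claim follows.

It remains to compare labelings. Fix the underlying word of $Q$, with $h\geq1$, and fix admissible labelings of the $v_j$. Deleting the first and last steps leaves the meander
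\[
w=v_1\,g_2v_2\cdots g_rU^{h-1},
\]
whose open falls are again $g_2,\ldots,g_r$. Every meander has this form. Give these falls new labels $e'_2,\ldots,e'_r$, related to the $e_j$ by
\begin{equation}\label{eq:shift}
e_j=1+z_j+e'_{j+1}\quad(1\leq j<r),\qquad e_r=h.
\end{equation}
By Lemma~\ref{lem:split}, the suffix of $w$ following $g_j$ has value $e_j-1$, where for $j=1$ this suffix is $w$ itself. So~\eqref{eq:shift} is precisely the rule defining $\Lambda_c$, and the $e'_j$ form an admissible labeling of $w$ if and only if
\[
0\leq e'_{j+1}\leq e_{j+1}-1\qquad(1\leq j<r).
\]
Under the invertible substitution~\eqref{eq:shift}, these are the inequalities~\eqref{eq:prime}. This completes the proof.
\end{proof}

Define $\rho$ on nested words, block by block, by
\[
\rho(U)=U,\qquad \rho(D_c)=D_c^0,\qquad \rho(D_c\br{Y})=\Lambda_c(\rho(Y)).
\]

\begin{proposition}\label{prop:rho}
For $n\geq1$, the map $\rho:\N_n\longrightarrow\M_n$ is a bijection. The word $\rho(X)$ is a labeling of $\ra(X)$ and has the same cuts as $X$.
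\end{proposition}

\begin{proof}
We show by induction on $m$ that $\rho$ is a bijection from nested words of length $m$ to admissible words of length $m$, and that $\rho(X)$ is a labeling of $\ra(X)$. By Lemma~\ref{lem:readings}(c), it then restricts to a bijection on meanders. The case $m=0$ is trivial. For $m\geq1$, the induction hypothesis and Lemma~\ref{lem:primes} show that $\rho$ is a length-preserving bijection from the blocks of length at most $m$ to the primes of length at most $m$, compatible with the reading $\ra$. Unique factorization into primes completes the induction.

Let $X\in\N_n$. A fall that forms a block by itself receives label $0$. If a fall of level $0$ in $\ra(X)$ belongs to a block $D_c\br{Y}$, it is either the first step of that block or an open fall of $\ra(Y)$. It therefore receives a positive label. Hence the cuts agree.
\end{proof}

\subsection{The bijection $\Phi$}

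Define $\Phi=\kappa^{-1}\circ\rho\circ\tau$. For example, by~\eqref{eq:lambda-example}, $\rho$ sends the nested meander~\eqref{eq:example} to the word~\eqref{eq:kappa-example}. Thus
\[
\Phi(719845236)=879456213.
\]
Both permutations have signature $(\{9\},\{1,3,4,5,7\},\{1,2\})$, while the ascent set changes from $\{2,5,7,8\}$ to $\{2,4,5,8\}$.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:tau}, \ref{prop:kappa} and~\ref{prop:rho}, $\Phi$ is a bijection from $\TT_n$ to $\A_n$. Let $\pi\in\TT_n$ and $X=\tau(\pi)$. By Lemma~\ref{lem:tau} and Propositions~\ref{prop:kappa} and~\ref{prop:rho}, the objects $\pi$, $X$ and $\Phi(\pi)$ have the same cuts, and
\begin{equation}\label{eq:words}
\omega(\pi)=\rt(X),\qquad \omega(\Phi(\pi))=\ra(X).
\end{equation}
The theorem now follows from Lemma~\ref{lem:signature}.
\end{proof}

\section{The optimality of the signature}\label{sec:optimal}

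In this section, we prove Theorem~\ref{thm:optimal}. A monotone statistic with equal means must be preserved by $\Phi$. We show that the changes made by $\Phi$ suffice to connect all ascent sets that occur with a given signature.

Let $\sigma\in\S_n$. Call a letter \emph{initial} if it lies in the first decreasing run of its component. A fall of $\omega(\sigma)$ is \emph{fixed} if its position is a cut or if it pops an initial letter. The other falls are \emph{loose}. We say that $\sigma$ is \emph{reduced} if no loose fall is immediately followed by $U$.

\begin{lemma}\label{lem:reduced}
Two reduced permutations with the same signature have the same ascent set.
\end{lemma}

\begin{proof}
We use the notation of~\eqref{eq:falls}. The set $\POP$ determines the sums $s_j=c_1+\cdots+c_j$. The $j$-th fall pops the letters with exit numbers in $(s_{j-1},s_j]$, and it is fixed exactly when this interval meets $\COMP\cup\LDR$.

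A fall at a cut empties the stack. The initial letters of a component lie at the bottom of the stack, so any other fixed fall leaves behind exactly those initial letters of its component that exit later. In both cases, $y_j=|\LDR\cap(s_j,s]|$, where $s$ is the least element of $\COMP$ with $s\geq s_j$. Hence the signature determines $p_j=s_j+y_j$ for every fixed fall. For a loose fall of a reduced permutation, $p_j=p_{j+1}-1$, with the convention $p_k=n$. Thus all $p_j$ are determined.
\end{proof}

\begin{lemma}\label{lem:raise}
If $\sigma\in\S_n$ is not reduced, there is some $\pi\in\TT_n$ such that
\[
\sig(\pi)=\sig(\sigma),\qquad \ASC(\Phi(\pi))=\ASC(\sigma),\qquad
\sum_{p\in\ASC(\pi)}p>\sum_{p\in\ASC(\sigma)}p.
\]
\end{lemma}

\begin{proof}
Let $g$ be a fixed fall of $\omega(\sigma)$ that is not at a cut. Its \emph{segment} consists of $g$ and all following steps before the next fixed fall, or up to the end of the word if there is none. The first fall after the beginning of a component pops an initial letter. Hence every fall that is not at a cut lies in a segment.

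The letters left in the stack by $g$ are initial, and none of them is popped during its segment. So the part of the segment after $g$ is a meander. If the segment contains $U$, write it as $gvUv'$, where $v'$ contains only falls, and replace $gvU$ by the block $g\br{v}$. Here each step of $v$ is regarded as a block of $v$. Do this in every segment, and let each remaining step be a block. We obtain a nested meander $X$ with $\ra(X)=\omega(\sigma)$.

Every cut of $\sigma$ is a cut of $X$. Conversely, consider a fall of level $0$ whose position $m$ is not a cut of $\sigma$. It empties the stack, so $\sigma_{m+1}$ is a left-to-right maximum and no initial letter of its component remains. The segment of this fall therefore extends to the end of the component. If no $U$ followed the fall in that segment, the component would end with its largest letter. This is impossible for a component with at least two letters. Thus the fall lies in one of the factors $gvU$, and $m$ is not a cut of $X$.

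Put $\pi=\tau^{-1}(X)$. Lemmas~\ref{lem:signature} and~\ref{lem:tau} give $\sig(\pi)=\sig(\sigma)$, and~\eqref{eq:words} gives $\ASC(\Phi(\pi))=\ASC(\sigma)$. Since $\sigma$ is not reduced, some fall of $X$ is enclosed in brackets. The strict inequality follows from Lemma~\ref{lem:readings}(a).
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:optimal}]
Theorem~\ref{thm:main} shows that (ii) implies (iii), and (iii) clearly implies (i). Assume (i), and without loss of generality let $f$ be increasing. The differences $f(\pi)-f(\Phi(\pi))$ for $\pi\in\TT_n$ are nonnegative and have sum $0$. Hence they all vanish. Also, by monotonicity, $f$ agrees on any two permutations with the same signature and ascent set.

If $\sigma\in\TT_n\cup\A_n$ is not reduced, the permutation $\pi$ of Lemma~\ref{lem:raise} therefore satisfies $f(\sigma)=f(\Phi(\pi))=f(\pi)$. Replace $\sigma$ by $\pi$ and repeat. The sum of the ascent positions increases, so we eventually reach a reduced permutation with the same signature and the same value of $f$. By Lemma~\ref{lem:reduced}, this value depends only on the signature.
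\end{proof}

Monotonicity cannot be omitted. For $n=6$, let $f$ be the indicator of the event $\omega(\pi)=UD_1D_1UD_1$. It equals $1$ on $612534$, $613524$, $614523$ in $\TT_6$, and on $612534$, $614523$, $634512$ in $\A_6$. All of these have the same signature, so (i) and (iii) hold. However, $645123$ also has this signature, and $f(645123)=0$.

We next rule out several natural candidates for a fifth statistic, including some to which we do not apply Theorem~\ref{thm:optimal}. A decreasing run that does not exist is given length $0$.

\begin{proposition}\label{prop:negative}
Let $n\geq4$. Each of $\lmax$, $\lir$ and $\maj$ is weakly increased by $\Phi$ and has a strictly larger mean on $\A_n$ than on $\TT_n$. Moreover, neither $\lmin$ nor the length of the $j$-th decreasing run, for any $2\leq j\leq n-1$, is equidistributed on $\TT_n$ and $\A_n$.
\end{proposition}

\begin{proof}
In the notation of~\eqref{eq:falls},
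\[
\lmax=1+|\{j\mid y_j=0\}|,\quad \lir=1+|\{j\mid p_j=j\}|,\quad \maj=\binom n2-\sum_jp_j.
\]
Hence the negatives of these statistics are increasing. Each of them distinguishes the avoiders $12\cdots(n-4)\,(3412)^{+(n-4)}$ and $12\cdots(n-4)\,(2341)^{+(n-4)}$, which have the same signature. The first assertion follows from Theorems~\ref{thm:main} and~\ref{thm:optimal}.

Both forbidden patterns have two letters that are not left-to-right minima. So every permutation with $\lmin=n-1$ is an avoider. One of these, $n(n-1)\cdots5\,3241$, is not two-stack sortable.

For $3\leq j\leq n-1$, the $j$-th decreasing run has length $n-j+1$ exactly when the stack word is $D_1^{j-1}U^{n-j}$. The $\binom{n-1}{j-1}\geq n-1$ permutations with this stack word are unimodal, and hence are avoiders. Only $n-j+1$ nested meanders have this reading $\rt$, since only the last fall can carry brackets. Thus only $n-j+1<n-1$ of these permutations lie in $\TT_n$.

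The second decreasing run has length $n-2$ exactly when the stack word is $UD_cU^{n-3}$ with $c\leq2$, or $D_1U^{n-3}D_c$ with $c\leq n-2$. For either reading, each of these words comes from $n-2$ nested meanders in which no fall is enclosed in brackets. There are no others for the reading $\ra$. For the reading $\rt$, there are also the nested meanders $D_1\br{U^{n-4}D_c}$ with $c\leq n-3$. By~\eqref{eq:words}, the two counts differ.
\end{proof}

\section{Applications to trees and Tamari intervals}

In this section, we show that $\beta(1,0)$-trees and Tamari intervals have the same recursive structure as the one in Proposition~\ref{prop:K}.

We first record how the signature behaves under $K$. Let $\sigma=K(\beta,\gamma,e)$ and $b=|\beta|+1$. The letters coming from $\beta$ keep their exit numbers, the first letter has exit number $b$, and the exit numbers of the letters coming from $\gamma$ increase by $b$. Write $\LDR_1$ for the part of $\LDR$ belonging to the first component. In view of~\eqref{eq:comp}, we have
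\begin{align}
\POP(\sigma)&=\{1\}\cup\POP(\beta)\cup(b+\POP(\gamma)),\label{eq:pop}\\
\LDR(\sigma)&=\LDR_1(\beta)\cup\{b\}\cup(b+Z),\label{eq:ldr}
\end{align}
where $Z=\LDR(\gamma)$ if $e=0$, and $Z=\LDR(\gamma)\setminus\LDR_1(\gamma)$ if $e\geq1$.

\subsection{The bijection $\Psi$}

Let $B_1$ and $B_2$ be $\beta(1,0)$-trees, and let $0\leq e<\lpath(B_2)$, or $e=0$ if $B_2=\circ$. The tree $K'(B_1,B_2,e)$ is formed as follows.
\begin{enumerate}
\item Relabel the root $v$ of $B_1$ by $1$. Attach it as the leftmost child of the node of depth $e$ on the leftmost path of $B_2$.
\item If $B_2\neq\circ$, add $1$ to the label of every proper ancestor of $v$.
\end{enumerate}
The result is a $\beta(1,0)$-tree, since each label increased in the second step has the sum of the labels of its children increased by $1$ as well.

\begin{lemma}\label{lem:trees}
Every $\beta(1,0)$-tree $B\neq\circ$ equals $K'(B_1,B_2,e)$ for a unique triple, and $\lpath(B)=1+\lpath(B_1)+e$.
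\end{lemma}

\begin{proof}
The node $v$ must be the non-root node labeled $1$ nearest the root on the leftmost path of $B$. It determines $e$, and it determines $B_1$ after restoring the root label. If $v$ is the only child of the root, then $B_2=\circ$. Otherwise all proper ancestors of $v$ have labels at least $2$, so the parent of $v$ has another child. Deleting the subtree at $v$ and subtracting $1$ from these labels gives a $\beta(1,0)$-tree $B_2$. The former parent of $v$ is an internal node on its leftmost path, so $e<\lpath(B_2)$. The formula for $\lpath(B)$ is immediate.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:trees}]
Put $\chi(\epsilon)=\circ$ and
\[
\chi(K(\beta,\gamma,e))=K'(\chi(\beta),\chi(\gamma),e).
\]
By Proposition~\ref{prop:K}, Lemma~\ref{lem:trees} and induction, $\chi$ is a bijection from $\A_n$ to $\B_n$ that sends $\lmin$ to $\lpath$.

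Take the three sets of $\circ$ to be empty, and let $B_1$ have $b-1$ edges. In $K'(B_1,B_2,e)$, the non-root nodes of $B_1$ keep their numbers, $v$ has number $b$, and the numbers in $B_2$ increase by $b$. The node $v$ is a child of the root exactly when $e=0$, and it is a leaf exactly when $b=1$. Hence $\SUB$ and $\LEAF$ satisfy the recurrences~\eqref{eq:comp} and~\eqref{eq:pop}. The non-root nodes labeled $1$ on the leftmost path are $v$ and those on the leftmost path of $B_1$. The subtrees of the root after the first are all root subtrees of $B_2$ if $e=0$, and all but the first of them if $e\geq1$. Their labels are unchanged. Hence $\LSUB$ satisfies~\eqref{eq:ldr}.

By induction, $\chi$ sends $\sig$ to $(\SUB,\LEAF,\LSUB)$. We take $\Psi=\chi\circ\Phi$.
\end{proof}

\subsection{The distribution of $\POP$}

We use two known facts about the Tamari lattice on Dyck paths with $n$ up steps. First, one path is at most another if and only if, for every $i$, the shortest Dyck factor beginning with its $i$-th up step is no longer than the corresponding factor of the other path~\cite[Proposition~5]{BFP}. Second, define the \emph{type} of a path as the word of length $n-1$ whose $i$-th letter is $E$ if the $i$-th up step is followed by an up step, and $N$ otherwise. The paths of type $\nu$ form an interval isomorphic to $\Tam(\nu)$; see~\cite{PRV} and~\cite[Section~2]{FPR}.

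Number the nodes of a plane forest by $1,\ldots,n$ in postorder, so that the subtree at $i$ is an interval of integers ending at $i$. Traversing the forest from right to left gives a Dyck path whose $i$-th up step enters node $n+1-i$. Call a pair $(F,G)$ of forests on $[n]$ \emph{synchronized} if they have the same leaves and, for every $i$, the subtree at $i$ in $F$ is contained in the subtree at $i$ in $G$. For $P$ and $\nu$ as in Theorem~\ref{thm:tamari}, the two facts identify the intervals of $\Tam(\nu)$ with the synchronized pairs having leaf set $P$. The decomposition below is a variant of those in~\cite{BFP,FPR}.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:tamari}]
Let $\lambda(G)$ be the number of nodes on the path from the first root of $G$ to node $1$, with $\lambda=0$ for the empty forest. Let $(F,G)$ be a nonempty synchronized pair, and let $b$ be the first root of $F$. The subtree at $b$ is $[b]$ in both forests. Restriction to $[b-1]$ gives a synchronized pair $(F_1,G_1)$.

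If $b<n$, then $b+1$ is a leaf of $F$, and hence of $G$. Every proper ancestor of $b$ in $G$ is thus a proper ancestor of $b+1$. So deleting $[b]$ creates no new leaf and, after renumbering, gives a synchronized pair $(F_2,G_2)$. The number $e$ of proper ancestors of $b$ in $G$ satisfies $0\leq e<\lambda(G_2)$. If $b=n$, the second pair is empty and $e=0$.

Conversely, any such data determine one synchronized pair. We place $F_1$ and $G_1$ under a new node $b$. In $F$, the resulting tree precedes $F_2$. In $G$, it precedes $G_2$ if $e=0$, and otherwise becomes the leftmost subtree of the $e$-th node on the leftmost path of $G_2$. We have
\[
\lambda(G)=1+\lambda(G_1)+e,
\]
and the leaf set satisfies~\eqref{eq:pop}. Comparison with Proposition~\ref{prop:K} gives, by induction, a bijection from avoiders to synchronized pairs that sends $\lmin$ to $\lambda(G)$ and $\POP$ to the leaf set. Together with Theorem~\ref{thm:main}, this proves the first assertion.

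For the second, $n=(m+1)k+1$ and $P=\{1+(m+1)j\mid0\leq j\leq k\}$, so $\nu=(NE^m)^k$. Then $\Tam(\nu)$ is the $m$-Tamari lattice of size $k$. The stated formula for its number of intervals is the theorem of Bousquet-M\'elou, Fusy, and Pr\'eville-Ratelle~\cite{BFP}.
\end{proof}

\end{document}
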